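\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remar}[prop]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EJ}{E^{\times}J}
\title{Types of least dimension for $\GL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
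\maketitle
\tableofcontents

\section{Introduction}
Throughout, $F$ is a locally compact non-Archimedean field, whose residue field $k_F$ has characteristic $p$ and $q$ elements, and $G=\GL_N(F)$. Representations are smooth and complex. A Bernstein component $\s$ of $G$ is given by irreducible supercuspidal representations $\pi_i$ of $\GL_{N_i}(F)$, where $N_1+\ldots+N_r=N$, taken up to order and unramified twists. We write $\s=[\pi_1,\ldots,\pi_r]$.

\begin{defi}
Let $\tau$ be an irreducible representation of a compact open subgroup $K$ of $G$. The pair $(K,\tau)$ is \textbf{typical} for $\s$ if every irreducible representation of $G$ containing $\tau$ lies in $\s$. It is a \textbf{type} for $\s$ if, moreover, every irreducible representation in $\s$ contains $\tau$.
\end{defi}

A type stays a type when it is induced irreducibly, so a component has types of many dimensions. We determine how small the dimension can be, when $K$ ranges over all compact open subgroups. In particular we decide which components are cut out by a subgroup and a one-dimensional character.

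An irreducible supercuspidal representation $\pi$ of $\GL_n(F)$ contains a maximal simple type $(J,\kappa\otimes\sigma)$ in the sense of \cite{bk}. It comes with a field extension $E/F$ and with subgroups $H^1\le J^1\le J$. Here $J/J^1\cong\GL_m(k)$, where $k$ is the residue field of $E$ and $m=n/[E:F]$, and $\sigma$ is a cuspidal representation of this group. Put $Q=|k|$. The index $(J^1:H^1)$ is a power of $Q^{m^2}$, see Lemma \ref{bimod}.

\begin{defi}
Let $\varepsilon(\pi)$ be $0$ or $1$ according as $(J^1:H^1)$ is an even or an odd power of $Q^{m^2}$. Let $x(\sigma)$ be the number of characters $\nu$ of $k^{\times}$ with $\sigma\otimes\nu\circ\det\cong\sigma$. We put
$$d(\pi)=Q^{\varepsilon(\pi)m^2/2}\cdot\frac{(Q-1)(Q^2-1)\cdots(Q^{m-1}-1)}{x(\sigma)},$$
and $d(\s)=d(\pi_1)\cdots d(\pi_r)$.
\end{defi}

We prove the following, with no restriction on $F$ or $N$.

\begin{thm}\label{main}
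Every Bernstein component $\s$ of $G$ has a type of dimension $d(\s)$. Every pair $(K,\tau)$ which is typical for $\s$ satisfies $\dim\tau\ge d(\s)$.
\end{thm}

\begin{cor}\label{onedim}
The component $[\pi_1,\ldots,\pi_r]$ has a one-dimensional type if and only if each $\pi_i$ satisfies one of the following:
\begin{itemize}
\item[(i)] $m=1$ and $(J^1:H^1)$ is an even power of $Q$;
\item[(ii)] $m=2$ and $Q=2$;
\item[(iii)] $m=2$, $Q=3$ and $\sigma$ has trivial central character.
\end{itemize}
\end{cor}

We also find the least dimension of a representation from which a given supercuspidal is compactly induced (Theorem \ref{inducing}), and so which supercuspidals are induced from a character. The two answers differ. For instance, a supercuspidal of $\GL_3(\mathbb Q_p)$ of depth $2/3$ always has a one-dimensional type, but it is induced from a character only when $p\not\equiv2\pmod 3$.

Types for all components of $G$ were constructed by Bushnell and Kutzko \cite{bk}, \cite{bkss}; for other reductive groups see \cite{yy} and the references there. The principal series have one-dimensional types, by Howe \cite{howe} and Roche \cite{roche}. So do the supercuspidals with $m=1$ and $J^1=H^1$. Characters of compact subgroups underlie the minimal vectors of \cite{hns} and \cite{hu}, and the local hypothesis of \cite{st}. Bushnell and Henniart \cite{bh} showed that a simple character is a type for a finite union of components. Typical representations of $\GL_N(\mathfrak o_F)$ were classified by Henniart \cite{hen} for $N=2$, and by Pa\v{s}k\=unas \cite{pa} for supercuspidal components. Small dimensions occur on smaller subgroups, and we know of no earlier lower bound for them.

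The substance of Theorem \ref{main} is the lower bound. We use two devices from \cite{pa}. One is that a subgroup which misses a unipotent radical cannot induce only cuspidal representations. The other is to show that a representation is not typical by altering a simple type in a way which the subgroup cannot detect. The link between monomiality and invariant isotropic subspaces is classical for finite solvable groups, see Dade \cite{dade}, and the symplectic modules of cyclic groups were studied in the local setting by Bushnell and Fr\"ohlich \cite{bf}.

Here is a plan of the paper. Section \ref{prelim} collects the results we quote and fixes notation. In section \ref{existence} we construct a type of dimension $d(\s)$. In section \ref{key} we move an arbitrary typical pair into a product of groups $J$, without increasing its dimension. The new dimension is then shown to be divisible by the prime-to-$p$ part of $d(\s)$ in section \ref{tame}, and by its $p$-part in section \ref{wild}. Section \ref{end} contains the proofs of the main statements.

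\section{Notation and Preliminaries}\label{prelim}
We use Frobenius reciprocity, Mackey's formula and the Clifford theory of finite groups \cite{is} without comment. We write $K^g=gKg^{-1}$, and $\tau^g$ for the corresponding conjugate of a representation $\tau$ of $K$.

\subsection{Maximal simple types}\label{simple}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_n(F)$.

\subsubsection{The simple character}
The representation $\pi$ contains a simple character $\theta$, which is unique up to conjugacy, see \cite{bh}, Corollary 1. It is a character of a group $H^1=H^1(\beta,\mathfrak A)$, and we put $E=F[\beta]$. There are compact open subgroups $H^1\le J^1\le J$, of which the first two are pro-$p$. The group $\EJ$ normalises all three and fixes $\theta$. We have $J/J^1\cong\GL_m(k)$, and $E^{\times}$ centralises this quotient. In level zero $E=F$, $J=\GL_n(\mathfrak o_F)$, and $\theta$ is the trivial character of the first congruence subgroup $H^1=J^1$.

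\subsubsection{The representations $\kappa$, $\lambda$ and $\Lambda$}\label{isotypic}
There is a unique irreducible representation of $J^1$ containing $\theta$. Let $\kappa$ be a $\beta$-extension of it to $J$. The class of $\kappa$ is fixed by $\EJ$, and $\kappa$ is unique up to twists by $\nu\circ\det$, for characters $\nu$ of $k^\times$, see \cite{bk}(5.2.2).

The $\theta$-isotypic subspace of $\pi$ affords a representation $\Lambda$ of $\EJ$, and $\pi\cong\cInd\Lambda$. The restriction of $\Lambda$ to $J$ is irreducible, of the form
$$\lambda=\kappa\otimes\sigma,$$
where $\sigma$ is a cuspidal representation of $J/J^1$. See \cite{bk}(8.4.1), and \cite{pa}, \S3 and \S6, for the fact that no further $\kappa\otimes\sigma'$ occurs in $\pi$. None of the choices above affects $d(\pi)$, and neither does an unramified twist of $\pi$.

\subsubsection{The symplectic space}\label{form}
The group $V=J^1/H^1$ is elementary abelian, and $(x,y)\mapsto\theta([x,y])$ is a nondegenerate alternating pairing on it, see \cite{bk}(3.4.1). We write it as an $\FF_p$-valued form $h$. In level zero $V=0$. Otherwise $J^1=1+\mathfrak J^1$ and $H^1=1+\mathfrak H^1$ for certain lattices, and $V\cong\mathfrak J^1/\mathfrak H^1$ is a bimodule over $\mathbf M_m(k)$, see \cite{bk}\S3.1. An element $g\in J/J^1$ acts on $V$ by $x\mapsto gxg^{-1}$. For a suitable additive character $\psi$ of $F$ we have
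$$\theta([1+x,1+y])=\psi(\tr(\beta(xy-yx))),\qquad x,y\in\mathfrak J^1,$$
see \cite{bk}\S3.4 and \cite{ltl}\S6. The bimodule structure comes from multiplication by matrices which commute with $\beta$, hence
\begin{equation}\label{balanced}
h(axb,y)=h(x,bya),\qquad a,b\in\mathbf M_m(k),\quad x,y\in V.
\end{equation}

\subsection{Heisenberg groups}\label{heis}
Let $W$ be a subspace of $V$ and $W_0=W\cap W^{\perp}$, and let $A$ and $A_0$ be their preimages in $J^1$. Then $A_0/\Ker\theta$ is the centre of $A/\Ker\theta$. Each character $\mu$ of $A_0$ extending $\theta$ lies under a unique irreducible representation of $A$. This has kernel $\Ker\mu$ and dimension $|W/W_0|^{1/2}$. In particular $\dim\kappa=|V|^{1/2}$.

If $J^1\le L\le J$, then every $\theta$-isotypic representation of $L$ is $\kappa\otimes\rho$, for a representation $\rho$ of $L/J^1$ which is unique up to isomorphism. We call a subspace $R$ \emph{isotropic} if $R\subseteq R^{\perp}$.

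\subsection{Finite general linear groups}
\subsubsection{Cuspidal representations}\label{cusp}
An irreducible cuspidal representation $\sigma$ of $\GL_m(k)$ has dimension $\prod_{j=1}^{m-1}(Q^j-1)$, see \cite{green}. The quotient $\GL_m(k)/\SL_m(k)$ is cyclic. So the restriction of $\sigma$ to $\SL_m(k)$ is a sum of $x(\sigma)$ pairwise non-isomorphic irreducible representations, of dimension
$$d_0(\sigma)=\dim\sigma/x(\sigma).$$
This number is prime to $p$. The summands have a common stabiliser, of index $x(\sigma)$, from which $\sigma$ is induced. We denote its preimage in $J$ by $J_{\sigma}$.

\subsubsection{Groups generated by transvections}\label{kantor}
The \emph{centre} of a transvection $t$ is the image of $t-1$, and its \emph{axis} is the kernel of $t-1$. We need the following classification, completed by Kantor \cite{ka}. We quote it as stated in \cite{eb}\S1.

Let $m\ge2$ and let $S\le\SL_m(k)$ be irreducible, generated by transvections, and not defined over a proper subfield of $k$. Then up to conjugacy $S$ is one of the following:
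\begin{itemize}
\item[(a)] $\SL_m(k)$;
\item[(b)] $\SU_m(\sqrt Q)$, or the subgroup $3\cdot\mathrm P\Omega_6^{-,\pi}(3)$ of $\SU_6(2)$;
\item[(c)] $\Sp_m(k)$, or its subgroup $\mathrm O^{\pm}_m(k)$ with $Q$ even, or its subgroup $S_{m+1}$ or $S_{m+2}$ with $Q=2$;
\item[(d)] a group of monomial matrices;
\item[(e)] $3\cdot A_6$ in $\SL_3(4)$;
\item[(f)] $\SL_2(5)$ in $\SL_2(9)$.
\end{itemize}

\subsection{The Setup}\label{setup}
We fix $\s=[\pi_1,\ldots,\pi_r]$. Let $M=\prod\GL_{N_i}(F)$, a Levi subgroup of $G$, and let $\pi=\bigotimes\pi_i$. The objects attached to $\pi_i$ carry the index $i$. We choose them compatibly: if $N_i=N_j$ and $\pi_j$ contains $\theta_i$, then we use the same stratum, simple character and $\beta$-extension for $\pi_i$ and $\pi_j$.

Except where we say that $r=1$, the symbols $H^1$, $J^1$, $J$, $V$ will denote the products over $i$, and $\theta$, $\kappa$, $\lambda$ the tensor products. Section \ref{heis} applies to them unchanged. We put
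$$\cG=J/J^1=\prod\GL_{m_i}(k_i),\qquad\cS=\prod\SL_{m_i}(k_i),\qquad\cZ=\prod k_i^{\times},$$
so that $\cZ$ is the centre of $\cG$. Let $\Sigma$ be the set of representations $\bigotimes_i\sigma_{w(i)}$ of $\cG$, where $w$ runs over the permutations with $\theta_{w(i)}=\theta_i$ for all $i$.

We view a member of $\Sigma$, and also its central character, as an $r$-tuple. These tuples are rearrangements of one another. Hence both for $\Sigma$ and for its set of central characters we have:
\begin{itemize}
\item[(P1)] two tuples which agree outside one place are equal;
\item[(P2)] no three distinct tuples agree outside two given places.
\end{itemize}

By the main theorem of \cite{bkss}, the pair $(J,\lambda)$ has a $G$-cover $(\tilde J,\tilde\lambda)$. We need only the following properties of it. It is a type for $\s$. The group $\tilde J$ contains $J$, and $\tilde\lambda$ restricts to $\lambda$. Finally $\tilde J=J\cdot\Ker\tilde\lambda$.

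\section{Existence}\label{existence}
In the two lemmas below $r=1$.

\begin{lem}\label{bimod}
The order of $V$ is a power of $Q^{m^2}$, and $V$ has a $J$-stable isotropic subspace $R$ with the following property. If $\varepsilon(\pi)=0$, then $R^{\perp}=R$. If $\varepsilon(\pi)=1$, then $k$ has an automorphism $a\mapsto\bar a$ of order two, and $R^{\perp}/R$ is isomorphic to
$$U=\mathbf M_m(k),\quad\mbox{with $g\in\GL_m(k)$ acting by }x\mapsto gx\bar g^{-1}.$$
\end{lem}
\begin{proof}
The algebra $\mathbf M_m(k)\otimes_{\FF_p}\mathbf M_m(k)^{\mathrm{op}}$ is semisimple. Its simple modules are the bimodules $U_{\gamma}$, where $\gamma$ is an automorphism of $k$, $U_\gamma=\mathbf M_m(k)$ and $a\cdot x\cdot b=ax\gamma(b)$. Each has order $Q^{m^2}$, which gives the first claim.

Let $R$ be a maximal isotropic sub-bimodule of $V$. By (\ref{balanced}) the orthogonal of a sub-bimodule is a sub-bimodule. Since $R^{\perp}/R$ has no nonzero isotropic sub-bimodule, it is an orthogonal sum of simple bimodules, on each of which $h$ is nondegenerate.

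Consider one summand $U_\gamma$, and put $\phi(y)=h(1,y)$. We apply (\ref{balanced}) to $x=x\cdot1$ and to $x=1\cdot\gamma^{-1}(x)$, and get
$$h(x,y)=\phi(y\gamma(x))=\phi(\gamma^{-1}(x)y).$$
As $\phi\neq0$, scalar $x$ give $\gamma^2=1$. Then $\phi(xy)=\phi(yx)$ for all $x,y$. So there is $c\in k^{\times}$ with
$$h(x,y)=\Tr_{k/\FF_p}\bigl(c\tr(\gamma(x)y)\bigr).$$
The form is alternating. Taking $x=y=\mathrm{diag}(a,0,\ldots,0)$ gives $\Tr_{k/\FF_p}(ca\gamma(a))=0$ for all $a\in k$. The squares span $k$ additively, so $\gamma\ne1$. Hence $\gamma$ has order two and $U_\gamma$ is $U$ as a $\GL_m(k)$-module. The norm to the fixed field of $\gamma$ is surjective, so $c+\bar c=0$.

Suppose there are two summands, with constants $c_1$ and $c_2$. Then $c_1/c_2$ is fixed by $\gamma$, so $c_1+c_2a\bar a=0$ for some $a\in k$. The pairs $(x,ax)$ form an isotropic sub-bimodule, a contradiction. Thus $R^{\perp}/R$ is $0$ or $U$. Since $|V|=|R|^2|R^{\perp}/R|$, the second case occurs exactly when $\varepsilon(\pi)=1$.
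\end{proof}

\begin{lem}\label{polar}
Let $J^1\le L\le\EJ$ and let $R$ be an $L$-stable isotropic subspace of $V$. Then every $\theta$-isotypic representation of $L$ is induced from a subgroup of index $|R|$.
\end{lem}
\begin{proof}
The preimage of $R$ in $J^1$ is normal in $L$ and abelian modulo $\Ker\theta$. It has $|R|$ characters extending $\theta$. The group $J^1$ permutes them transitively, because $h$ is nondegenerate. So the representation is induced from the stabiliser of one of them.
\end{proof}

\begin{prop}\label{exist}
The component $\s$ has a type of dimension $d(\s)$.
\end{prop}
\begin{proof}
By \ref{cusp}, $\lambda_i$ is induced from a representation of $J_{\sigma_i}$ of dimension $d_0(\sigma_i)|V_i|^{1/2}$. We apply Lemma \ref{polar} to it, with the subspace $R_i$ of Lemma \ref{bimod}. This shows that $\lambda_i$ is induced from a representation of dimension
$$d_0(\sigma_i)\,|R_i^{\perp}/R_i|^{1/2}=d(\pi_i).$$
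Hence $\lambda\cong\Ind_H^J\xi$ for some open $H\le J$ and some $\xi$ of dimension $d(\s)$. The kernel of $\lambda$ lies in that of $\xi$, and $\tilde J/\Ker\tilde\lambda\cong J/\Ker\lambda$. So $\xi$ inflates to a representation $\tau$ of $K=H\cdot\Ker\tilde\lambda$, and $\Ind_K^{\tilde J}\tau\cong\tilde\lambda$. A representation of $G$ contains $\tau$ if and only if it contains $\tilde\lambda$, so $(K,\tau)$ is a type for $\s$.
\end{proof}

\section{Key}\label{key}
A typical pair need not live on a subgroup of any conjugate of $\tilde J$. We show that a piece of it can nevertheless be carried into $J$.

\begin{defi}
Let $H^1\le H\le J$ and let $\xi$ be an irreducible representation of $H$. We call $(H,\xi)$ \textbf{adapted} if the restriction of $\xi$ to $H\cap J^1$ is isotypic, and every irreducible constituent of $\Ind_H^J\xi$ is $\kappa\otimes\sigma'$ for some $\sigma'\in\Sigma$.
\end{defi}

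\begin{prop}\label{reduce}
Suppose $(K,\tau)$ is typical for $\s$. Then there is an adapted pair $(H,\xi)$ with $\dim\xi\le\dim\tau$.
\end{prop}
\begin{proof}
We first pass to $M$. The representation $\cInd_K^G\tau$ is finitely generated, so it has an irreducible quotient. This contains $\tau$ and therefore lies in $\s$. Hence it embeds in $\Ind_P^G(\pi\otimes\chi)$, for some parabolic subgroup $P$ with Levi factor $M$ and some unramified character $\chi$. We restrict to $K$ and apply Mackey's formula. After conjugating $(K,\tau)$ we get
$$\Hom_{K\cap P}(\tau,\pi)\ne0.$$
Let $K_M$ be the image of $K\cap P$ in $M$. It has an irreducible representation $\tau_M$ which occurs in $\pi$, and whose inflation to $K\cap P$ occurs in $\tau$.

Let $\pi'=\bigotimes\pi_i'$ be an irreducible representation of $M$ containing $\tau_M$. Then $\Ind_P^G\pi'$ contains $\tau$, so one of its irreducible subquotients lies in $\s$. Comparing supercuspidal supports, we find:
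\begin{itemize}
\item[$(*)$] there is a permutation $w$ such that each $\pi'_i$ is an unramified twist of $\pi_{w(i)}$.
\end{itemize}
Put $X=\cInd_{K_M}^M\tau_M$. We have shown that $(*)$ holds for the irreducible quotients of $X$. Each nonzero summand of $X$ in the Bernstein decomposition \cite{bd} is finitely generated, so it has an irreducible quotient. Hence $(*)$ holds for all irreducible subquotients of $X$.

Now we pass to $J$. Since $\pi$ is a quotient of $X$, the representation $\lambda$ occurs in
$$X|_J\cong\bigoplus_{g\in J\backslash M/K_M}\Ind_{J\cap K_M^g}^J\tau_M^g.$$
So for some $g$ there is an irreducible representation $\xi$ of $J\cap K_M^g$ which occurs both in $\tau_M^g$ and in $\lambda$. Clearly $\dim\xi\le\dim\tau$. We realise $\xi$ on a subspace of $\lambda$. The group $H^1$ acts on $\lambda$ by the scalars $\theta$, so this subspace is a representation of
$$H=(J\cap K_M^g)H^1,$$
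which we again call $\xi$.

An irreducible constituent of $\Ind_H^J\xi$ contains $\theta$, so it is $\kappa\otimes\sigma'$ with $\sigma'=\bigotimes\sigma'_i$ irreducible. It occurs in $X$, and hence in an irreducible subquotient of $X$. By $(*)$ there is a permutation $w$ such that $\pi_{w(i)}$ contains $\kappa_i\otimes\sigma_i'$ for all $i$. The choices made in \ref{setup} give $\theta_{w(i)}=\theta_i$ and $\kappa_{w(i)}=\kappa_i$. Then $\sigma_i'\cong\sigma_{w(i)}$ by \ref{isotypic}, so $\sigma'\in\Sigma$.

Finally we replace $\xi$ by one of its $(H\cap J^1)$-isotypic components, and $H$ by the stabiliser of that component. This changes neither $H\cap J^1$ nor $\Ind_H^J\xi$, and the new pair is adapted.
\end{proof}

In the next two sections we fix an adapted pair $(H,\xi)$. Let $\bar H$ be the image of $H$ in $\cG$, and let $W=(H\cap J^1)/H^1$, an $\bar H$-stable subspace of $V$. We define a representation $\rho$ of $\bar H$ by
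\begin{equation}\label{rho}
\Ind_H^{HJ^1}\xi\cong\kappa\otimes\rho.
\end{equation}
All irreducible constituents of $\Ind_{\bar H}^{\cG}\rho$ lie in $\Sigma$. Counting dimensions in (\ref{rho}) gives
\begin{equation}\label{dims}
(V:W)\dim\xi=|V|^{1/2}\dim\rho.
\end{equation}

\section{The prime-to-$p$ part}\label{tame}
We will show that $\bar H$ contains $\cS$. For a subspace $Y$ of $k^m$, let $N_Y$ be the unipotent radical of its stabiliser. It consists of the elements acting trivially on $Y$ and on $k^m/Y$. Note that an element of $N_Y$ which preserves a complement of $Y$ is trivial.

\begin{lem}\label{transv}
Let $m\ge2$, and let $\Gamma\le\GL_m(k)$ satisfy $\Gamma\cap N_Y\ne1$ for all $0\ne Y\ne k^m$. Let $S$ be the subgroup generated by the transvections in $\Gamma$. Then either $S=\SL_m(k)$, or $m=2$ and one of the following holds:
\begin{itemize}
\item[(i)] $Q\ge4$ is even and $S$ is dihedral of order $2(Q+1)$;
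\item[(ii)] $Q=9$ and $S\cong\SL_2(5)$.
\end{itemize}
\end{lem}
\begin{proof}
Taking $Y$ to be a line, we see that every line is the centre of a transvection in $S$. If $\Gamma$ preserved a nonzero proper subspace, then $\Gamma\cap N_Y$ would be trivial for any complement $Y$ of it. So $\Gamma$ is irreducible, and its normal subgroup $S$ is completely reducible. If $k^m=Y_1\oplus Y_2$ with $Y_1$, $Y_2$ nonzero and $S$-stable, then the centre of each transvection in $S$ lies in $Y_1$ or in $Y_2$. That is impossible, so $S$ is irreducible. Nor is $S$ defined over a proper subfield, since then every line would be. Hence $S$ is on the list in \ref{kantor}.

In case (b) all centres are isotropic for a nondegenerate hermitian form, and some line is not. In case (d) a coordinate axis is not a centre. In case (e) the group preserves a hyperoval, that is, a set of six points of $\mathbb P^2(\FF_4)$, no three of them collinear. A transvection in $S$ centred at one of these points would preserve every line through it, and so would fix all six points. This is absurd.

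In case (c) the group $S$ preserves a nondegenerate alternating form, and every transvection in $S$ with centre $\ell$ has axis $\ell^{\perp}$. Suppose $m>2$. Let $Y$ be a nondegenerate plane and $u\in\Gamma\cap N_Y$. The element $u$ normalises $S$ and fixes each line $\ell\subset Y$, so it preserves each $\ell^{\perp}$. Then it preserves the complement $Y^{\perp}$ of $Y$, and $u=1$. This contradicts the hypothesis. So $m=2$, and $S$ is $\SL_2(k)$ or $\mathrm O_2^{\pm}(k)$. The latter is dihedral and contains $Q\mp1$ transvections. As there are $Q+1$ lines, only $\mathrm O_2^-(k)$ can occur, and for $Q=2$ it equals $\SL_2(k)$. Case (f) is (ii).
\end{proof}

\begin{lem}\label{except}
Let $S$ be as in (i) or (ii) of Lemma \ref{transv}, and let $\sigma$ be an irreducible cuspidal representation of $\GL_2(k)$. Then for every irreducible representation $\zeta$ of $S$, some irreducible constituent of $\Ind_S^{\SL_2(k)}\zeta$ does not occur in $\sigma$.
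\end{lem}
\begin{proof}
Suppose they all occur. Let $a=\dim\zeta$, and let $b$ be the multiplicity of $\zeta$ in $\sigma$.

In case (i) $\sigma$ is irreducible on $\SL_2(k)$, and $S$ has index $Q(Q-1)/2$. So $aQ(Q-1)/2=b(Q-1)$. But $\sigma$ is multiplicity free on the cyclic subgroup of $S$ of order $Q+1$. Hence $b\le1$ and $Q\le2$, a contradiction.

In case (ii) the index of $S$ is $6$ and $ab\le\dim\sigma=8$. If $\sigma$ is irreducible on $\SL_2(9)$, then $6a=8b$, which gives $ab\ge12$. Otherwise $\sigma$ splits into two representations of dimension $4$, and $6a=4b$. Then $a=2$ and $b=3$, so one of the two restricts to $\zeta\oplus\zeta$ on $S$. Its character takes the value $-1$ on elements of order $5$. So the character of $\zeta$ takes the value $-1/2$, which is not an algebraic integer.
\end{proof}

\begin{prop}\label{contain}
Let $\bar H$ be any subgroup of $\cG$ with a nonzero representation $\rho$, such that all irreducible constituents of $\Ind_{\bar H}^{\cG}\rho$ lie in $\Sigma$. Then $\bar H\ge\cS$.
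\end{prop}
\begin{proof}
Fix $i$ with $m_i\ge2$ and write $\cG=\GL_{m_i}(k_i)\times\cG'$. Let $\Gamma$ be the intersection of $\bar H$ with the first factor, and $\Gamma'$ its projection to that factor. If $\Gamma\cap N_Y=1$ for a nonzero proper subspace $Y$, then $\Ind_{\bar H}^{\cG}\rho$ contains the regular representation of $N_Y$. This contradicts the cuspidality of the members of $\Sigma$. So Lemma \ref{transv} applies to $\Gamma$, and it remains to exclude the cases (i) and (ii).

In these cases $S$ is its own normaliser in $\SL_2(k_i)$. The group $\Gamma'$ normalises $\Gamma$, and hence $S$, so $\Gamma'\cap\SL_2(k_i)=S$. Let $\rho_1\otimes\rho_2$ be an irreducible constituent of $\Ind_{\bar H}^{\Gamma'\times\cG'}\rho$. All constituents of
$$\bigl(\Ind_{\Gamma'}^{\GL_2(k_i)}\rho_1\bigr)\otimes\rho_2$$
lie in $\Sigma$. By (P1) the first factor is a multiple of a single cuspidal representation. Its restriction to $\SL_2(k_i)$ contains $\Ind_S^{\SL_2(k_i)}\rho_1$, contrary to Lemma \ref{except}.
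\end{proof}

\begin{cor}\label{donetame}
If $(H,\xi)$ is adapted, then $\prod_i d_0(\sigma_i)$ divides $\dim\rho$ and $\dim\xi$.
\end{cor}
\begin{proof}
By Proposition \ref{contain} we can restrict $\rho$ to $\cS$. Each irreducible summand of the restriction occurs in a member of $\Sigma$, so it has dimension $\prod_id_0(\sigma_i)$. This number is prime to $p$, and we conclude by (\ref{dims}).
\end{proof}

\section{The $p$-part}\label{wild}
Let $I$ be the set of $i$ with $\varepsilon(\pi_i)=1$. For $i\in I$ let $U_i$ be the module of Lemma \ref{bimod}, viewed as an $\FF_p[\bar H]$-module. It is self-dual, since it carries the form $h$. Put $W_0=W\cap W^{\perp}$. We will show that every $U_i$ occurs in $W/W_0$.

The proof uses central characters. Let $C=\bar H\cap\cZ$, and let $\Omega$ be the set of characters of $\cZ$ whose restriction to $C$ occurs in $\rho$. The restriction of $\Ind_{\bar H}^{\cG}\rho$ to $\cZ$ is a multiple of $\Ind_C^{\cZ}\rho$. So every member of $\Omega$ is the central character of a member of $\Sigma$, and $\Omega$ satisfies (P1) and (P2). By its definition, $\Omega$ is nonempty and stable under multiplication by the characters trivial on $C$.

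\begin{lem}\label{distinct}
The $\FF_p[\bar H]$-modules $U_i$, $i\in I$, are simple and pairwise non-isomorphic. The group $C$ acts on $U_i$ through a cyclic quotient of order $\sqrt{Q_i}+1$, which acts faithfully.
\end{lem}
\begin{proof}
By (P1) no nontrivial character of $\cZ$ which factors through $k_i^{\times}$ is trivial on $C$. So $C$ projects onto $k_i^{\times}$. An element $z\in\cZ$ acts on $U_i$ by the scalar $z_i/\bar z_i$. Hence $C$ acts by all $\sqrt{Q_i}+1$ scalars of norm one. These do not lie in a proper subfield of $k_i$, so every $\FF_p[\bar H]$-submodule of $U_i$ is a $k_i$-subspace. If $m_i=1$ this proves simplicity.

If $m_i\ge2$, then $\bar H$ contains $\SL_{m_i}(k_i)$ by Proposition \ref{contain}. Over $k_i$, the module $U_i$ is the tensor product of the natural module with a nontrivial Galois twist of its dual. It is simple by Steinberg's tensor product and restriction theorems \cite{stein}.

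Suppose $U_i\cong U_j$ with $i\ne j$. Then $C$ acts on both with the same kernel $C_0$. A faithful character of $C/C_0$ has order at least $3$. It is the restriction of a character $\nu_i$ of $\cZ$ which factors through $k_i^{\times}$, and also of a character $\nu_j$ which factors through $k_j^{\times}$. The character $\nu=\nu_i\nu_j^{-1}$ is trivial on $C$ and has order at least $3$. For $\omega\in\Omega$, the three members $\omega$, $\omega\nu$, $\omega\nu^2$ of $\Omega$ contradict (P2).
\end{proof}

\begin{prop}\label{perturb}
For $i\in I$, the module $U_i$ is not a composition factor of $W^{\perp}/W_0$.
\end{prop}
\begin{proof}
Suppose it is. We will find two members of $\Omega$ which differ only in the place $i$.

We work in the finite group $J/\Ker\theta$, keeping the names of its subgroups. Let $A=H\cap J^1$ and let $A_0$ be the preimage of $W_0$. The restriction of $\xi$ to $A$ is a multiple of one irreducible representation $\eta_A$. So $A_0$ acts on $\xi$ by a character $\mu$, which is fixed by $H$. The order of $C$ is prime to $p$, so we may lift $C$ to a subgroup of $H$. Let $\xi_1$ be an irreducible constituent of $\xi|_{AC}$. Since $C$ is abelian of order prime to $|A|$, the representation $\xi_1$ extends $\eta_A$.

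Let $C_0$ be the kernel of $C$ on $U_i$, and define $W'$ by
$$W'/W_0=(W^{\perp}/W_0)^{C_0}.$$
As $C$ acts semisimply, $h$ is nondegenerate on $W'/W_0$, and $U_i|_C$ is a summand of $W'/W_0$. In particular $C$ acts nontrivially on it. Let $A'$ be the preimage of $W'$, and $\eta'$ the irreducible representation of $A'$ containing $\mu$.

The group $C_0$ acts trivially on $A'/A_0$ and on $A_0/\Ker\mu$. By coprimality it acts trivially on $A'/\Ker\mu$, and $\eta'$ extends to a representation of $A'C$ which is trivial on $C_0$. We call the extension $\eta'$ as well. It is faithful on $A'/\Ker\mu$, where $C$ acts nontrivially. So $C$ does not act on $\eta'$ by scalars, and $\eta'|_C$ contains two distinct characters $\chi_1$, $\chi_2$. Both are trivial on $C_0$.

The groups $A$ and $A'$ commute, and their intersection $A_0$ acts by $\mu$ on both $\xi_1$ and $\eta'$. Hence
$$\Xi(aa'c)=\xi_1(ac)\otimes\eta'(a'c),\qquad a\in A,\ a'\in A',\ c\in C,$$
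defines an irreducible representation of $AA'C$. Its restriction to $AC$ contains $\xi_1\otimes\chi_1$ and $\xi_1\otimes\chi_2$. Choose an irreducible representation of $J^1C$ containing $\Xi$. By \ref{heis} it is $\kappa\otimes\chi$, for a character $\chi$ of $C$. Then both $\kappa\otimes\chi\chi_1^{-1}$ and $\kappa\otimes\chi\chi_2^{-1}$ contain $\xi_1$. On the other hand, restricting (\ref{rho}) to $J^1C$ gives
$$\Ind_{AC}^{J^1C}\xi\cong\kappa\otimes\rho|_C.$$
So $\chi\chi_1^{-1}$ and $\chi\chi_2^{-1}$ both occur in $\rho|_C$.

Their ratio $\chi_1\chi_2^{-1}$ is trivial on $C_0$, which contains the kernel of $C\to k_i^{\times}$. So it is the restriction of a nontrivial character $\nu$ of $\cZ$ which factors through $k_i^{\times}$. If $\omega$ is a character of $\cZ$ extending $\chi\chi_1^{-1}$, then $\omega$ and $\omega\nu$ both lie in $\Omega$. This contradicts (P1).
\end{proof}

\begin{cor}\label{donewild}
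If $(H,\xi)$ is adapted, then $\prod_{i\in I}Q_i^{m_i^2/2}$ divides $\dim\xi$.
\end{cor}
\begin{proof}
Let $R$ be any $\bar H$-stable isotropic subspace of $V$. Then $V/R^{\perp}$ is dual to $R$. So a self-dual simple module has the same multiplicity modulo $2$ in $V$ and in $R^{\perp}/R$.

First take for $R$ the sum of the subspaces $R_i$ of Lemma \ref{bimod}. Then $R^{\perp}/R\cong\bigoplus_{i\in I}U_i$, and by Lemma \ref{distinct} each $U_i$ has odd multiplicity in $V$. Next take $R=W_0$. Then
$$R^{\perp}/R=W/W_0\oplus W^{\perp}/W_0,$$
so by Proposition \ref{perturb} each $U_i$ occurs in $W/W_0$. The $U_i$ are pairwise non-isomorphic, hence $\prod_{i\in I}|U_i|$ divides $|W/W_0|$. Finally $|W/W_0|^{1/2}$ divides $\dim\xi$ by \ref{heis}.
\end{proof}

\section{Least dimensions}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} gives a type of dimension $d(\s)$. If $(K,\tau)$ is typical, then Proposition \ref{reduce} gives an adapted pair $(H,\xi)$ with $\dim\xi\le\dim\tau$. By Corollaries \ref{donetame} and \ref{donewild}, $\dim\xi$ is divisible by two coprime integers whose product is $d(\s)$.
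\end{proof}

\begin{proof}[Proof of Corollary \ref{onedim}]
We have to decide when $d(\pi)=1$ for a single supercuspidal $\pi$. For $m=1$ this means $\varepsilon(\pi)=0$. Let $m\ge2$. If $d_0(\sigma)=1$, then $\sigma$ contains a one-dimensional character of $\SL_m(k)$, which is nontrivial by cuspidality. So $\SL_m(k)$ is not perfect, which means that $m=2$ and $Q\le3$. In these cases $Q$ is not a square, so $\varepsilon(\pi)=0$ by Lemma \ref{bimod}. For $Q=2$ we have $\dim\sigma=1$. For $Q=3$ we have $\dim\sigma=2$, and of the three cuspidal representations only the one with trivial central character has $x(\sigma)=2$.
\end{proof}

\begin{remar}
If the residue degree of $E/F$ is odd, then $\varepsilon(\pi)=0$, because the automorphism in Lemma \ref{bimod} fixes $k_F$. If $\beta$ is minimal and the stratum is $[\mathfrak A,l,0,\beta]$, then $|V|=1$ for $l$ odd and $|V|=Q^{m^2([E:F]-1)}$ for $l$ even. So $\varepsilon(\pi)=1$ exactly when $l$ and $[E:F]$ are both even. For example, take $N=2$, $E/F$ unramified quadratic and $l>0$. The least dimension of a type is then $1$ for $l$ odd, and $q$ for $l$ even.
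\end{remar}

From now on $r=1$, so that $\pi$ is a supercuspidal representation of $G$. An \emph{inducing pair} for $\pi$ is a pair $(K,\tau)$ with $\pi\cong\cInd_K^G\tau$, where $K$ is open, contains the centre of $G$, and is compact modulo the centre. We call $\pi$ \emph{monomial} if it has an inducing pair with $\dim\tau=1$.

\begin{thm}\label{inducing}
Let $R$ be an $E^{\times}J_{\sigma}$-stable isotropic subspace of $V$ of the largest possible order. Then the least dimension of an inducing pair for $\pi$ is
$$d_0(\sigma)\,|R^{\perp}/R|^{1/2}.$$
In particular, $\pi$ is monomial if and only if $d_0(\sigma)=1$ and $R=R^{\perp}$.
\end{thm}
\begin{proof}
Let $J'$ be the preimage of $\SL_m(k)$ in $J$. It is normal in $\EJ$. The restriction of $\Lambda$ to $J'$ is multiplicity free, and each summand has dimension $d_0(\sigma)|V|^{1/2}$. The group $E^{\times}$ fixes the class of $\kappa$ and centralises $J/J^1$. So the stabiliser of each summand is $E^{\times}J_\sigma$, and $\Lambda$ is induced from this group. Lemma \ref{polar} now gives an inducing pair of the stated dimension.

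Conversely, let $(K,\tau)$ be an inducing pair. By Mackey's formula, $\Lambda$ occurs in a summand $\Ind_{\EJ\cap K^g}^{\EJ}\tau^g$ of $\pi|_{\EJ}$. As in the proof of Proposition \ref{reduce}, we take an irreducible representation $\xi$ of $\EJ\cap K^g$ common to $\Lambda$ and $\tau^g$, and extend it by $\theta$ to $H=(\EJ\cap K^g)H^1$. Then $\Ind_H^{\EJ}\xi$ is $\theta$-isotypic and embeds in $\pi$, so it is $\Lambda$ by \ref{isotypic}. As before we may assume that $\xi$ is isotypic on $H\cap J^1$. We define $W$ and $W_0$ as before.

Since $\Lambda|_J$ is irreducible, we have $HJ=\EJ$ and $\lambda\cong\Ind_{H\cap J}^J\xi$. So $(H\cap J,\xi)$ is adapted, and the corresponding $\rho$ induces to $\sigma$. By Proposition \ref{contain} the group $HJ^1$ contains $J'$. Hence the subspace $\Ind_H^{HJ^1}\xi$ of $\Lambda$ is a sum of irreducible $J'$-summands, and so it is stable under $E^{\times}J_\sigma$. Its stabiliser in $\EJ$ is $HJ^1$. Therefore $HJ^1\ge E^{\times}J_\sigma$, the subspace $W_0$ is $E^{\times}J_\sigma$-stable, and $|W_0|\le|R|$.

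Write $\dim\xi=a|W/W_0|^{1/2}$, with $a$ an integer. Since $|V|=|W||W^{\perp}|$, formula (\ref{dims}) becomes
$$\dim\rho=a\,|W^{\perp}/W_0|^{1/2}.$$
But $\dim\rho$ divides $\dim\sigma$, which is prime to $p$. So $W^{\perp}=W_0$ and $(V:W)=|W_0|$. By (\ref{dims}) and Corollary \ref{donetame},
$$\dim\tau\ge\dim\xi=\frac{|V|^{1/2}\dim\rho}{|W_0|}\ge\frac{|V|^{1/2}d_0(\sigma)}{|R|}=d_0(\sigma)\,|R^{\perp}/R|^{1/2}.\qedhere$$
\end{proof}

\begin{cor}\label{parity}
Suppose $m=1$. Then $\pi$ is monomial if and only if every self-dual simple $\FF_p[E^{\times}]$-module has even multiplicity in $V$.
\end{cor}
\begin{proof}
Here $d_0(\sigma)=1$ and $E^{\times}J_\sigma=E^{\times}J^1$. The module $R^{\perp}/R$ has no nonzero isotropic submodule, so it is an orthogonal sum of nondegenerate simple modules. A self-dual simple module has the same multiplicity modulo $2$ in it as in $V$. So it is enough to show that no two of the summands are isomorphic.

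We may identify a summand with the finite field generated by the image of $E^{\times}$ in its endomorphisms. The adjoint $x\mapsto\bar x$ for $h$ is an automorphism of this field which inverts that image. If it were trivial, the field would be $\FF_p$, which carries no nonzero alternating form. So it has order two, and $h(x,y)=\Tr(c\bar xy)$ with $c+\bar c=0$. Two isomorphic summands then give an isotropic submodule, as in the proof of Lemma \ref{bimod}.
\end{proof}

\begin{cor}
Suppose the stratum of $\pi$ is $[\mathfrak A,l,0,\beta]$, with $\beta$ minimal and $E/F$ totally ramified of degree $N$. Then $[\pi]$ has a one-dimensional type. The representation $\pi$ fails to be monomial exactly when $l$ is even, $[k_F:\FF_p]$ is odd, and $p$ has even order modulo some prime divisor $\ell\ne p$ of $N$.
\end{cor}
\begin{proof}
We have $m=1$ and $k=k_F$, so $d(\pi)=1$. If $l$ is odd, then $V=0$. Let $l$ be even, so that $N$, being prime to $l$, is odd. With $\mathfrak P$ the radical of $\mathfrak A$, we have
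$$V\cong\mathfrak P^{l/2}/(\mathfrak p_E^{l/2}+\mathfrak P^{l/2+1})\cong k_F[\ZZ/N]/k_F.$$
A prime element of $E$ acts here as a generator of $\ZZ/N$, and the units of $E$ act trivially. Each nontrivial simple $\FF_p[\ZZ/N]$-module has multiplicity $[k_F:\FF_p]N_p$ in $V$, where $N_p$ is the $p$-part of $N$. The trivial module has the even multiplicity $[k_F:\FF_p](N_p-1)$. A nontrivial self-dual simple module exists if and only if $-1$ is a power of $p$ modulo some prime divisor $\ell\neq p$ of $N$. Now apply Corollary \ref{parity}.
\end{proof}

\end{document}
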